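\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,bookmarks=false]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\Q}{\mathcal{Q}_2}
\newcommand{\D}{\mathcal{D}_2}
\newcommand{\OO}{\mathcal{O}_2}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Pru}{\mathbb{Z}(2^\infty)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ad}{Ad}

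\title{Diagonal automorphisms and a Weyl group of the\\
2-adic ring $C^*$-algebra: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the main results of Oyetunbi and Yang on automorphisms
of the $2$-adic ring $C^*$-algebra $\Q$. Conjugation by a diagonal unitary on
$\ell^2(\bZ)$ yields an extendable automorphism of $\OO$ outside the group
generated by the inner automorphisms, the gauge action and the flip-flop. A
reflection inverts it, so $\Aut(\Q,\OO)$ has non-abelian image in $\Out(\Q)$.

We then determine the automorphisms preserving $C^*(u)$, the unitary normalizer
and the Weyl group by moving $u^{2^n}$ past elements of $\Q$. This requires no
groupoid model, Cartan theory or $K$-theory.
\end{abstract}

\noindent\emph{Keywords:} 2-adic ring $C^*$-algebra, diagonal automorphism,
Weyl group, normalizer.\\
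\emph{MSC:} 46L05, 46L40.

\section{Introduction}

Soon after introducing the algebras $\mathcal O_n$ \cite{Cuntz77}, Cuntz
\cite{Cun80} began to study their automorphisms by analogy with Lie theory. The
automorphisms fixing a maximal abelian subalgebra (MASA) pointwise act as a
maximal torus. Those preserving the MASA form its normalizer, and the quotient
is a Weyl group.

The $2$-adic ring $C^*$-algebra $\Q$, studied by Larsen and Li \cite{LL12}, is
generated by $\OO$ and a unitary $u$ intertwining the two Cuntz isometries.
Aiello, Conti, and Rossi \cite{ACR18} showed that the diagonal $\D$ and the
algebra $C^*(u)$ are MASAs of $\Q$. They obtained partial descriptions of the
automorphisms attached to each in \cite{ACR18b,ACR20}, and listed the remaining
questions in \cite{ACR21}.

Oyetunbi and Yang \cite{OY} recently settled several of these questions with the
three theorems below, which are \cite[Theorems 1.3--1.5]{OY}. Our purpose is to
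prove all three more simply. Beyond textbook facts, we use only the simplicity
of $\Q$ and the maximality of the two subalgebras. The other results of
\cite{OY}, on general endomorphisms and uniqueness of extensions, are neither
used nor revisited.

By \cite{ACR18b}, a localized diagonal automorphism of $\OO$ that extends to $\Q$
is inner up to a gauge automorphism. The first theorem shows that localization
cannot be dropped.

\begin{theo}[See Theorem \ref{T:diag}]\label{T:A}
For some unitary $d\in\D$, the automorphism $\lambda_d$ of $\OO$ extends to an
automorphism of $\Q$, fixes $C^*(\D,s_2)$ pointwise, and is not a product of
inner automorphisms of $\OO$, gauge automorphisms and copies of the flip-flop.
\end{theo}

\begin{theo}[See Theorem \ref{T:nonab}]\label{T:B}
The quotient map $\Aut(\Q)\to\Out(\Q)$ sends $\Aut(\Q,\OO)$ onto a non-abelian
group.
\end{theo}

In \cite{OY}, the unitary $d$ comes from a solution of a functional equation on
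the $2$-adic integers. The proofs there use Vi\`ete's product, numerical
estimates, an outerness criterion from \cite{MT93}, the description of the
normalizer of $\D$ by the Thompson group, and the triviality of
$C^*(s_2)'\cap\Q$. We start instead from an operator on $\ell^2(\bZ)$ that
implements the automorphism, and none of these tools is needed. Implementing
diagonal automorphisms in this way is an idea from \cite[Section 4]{ACR18b}. Our
series is, up to a constant factor, a discrete primitive of the one in \cite{OY}
(see Remark \ref{R:flow}).

The third theorem concerns $C^*(u)$. Its notation is explained in Sections
\ref{S:pre} and \ref{S:Weyl}.

\begin{theo}[See Theorem \ref{T:aut} and Corollaries \ref{C:norm}--\ref{C:full}]
\label{T:C}
With $n$ ranging over $\{0,1\}$, $\xi$ over the Pr\"ufer group $\Pru$, and $V$
over $\UU(C^*(u))$, one has
\[
\Aut(\Q,C^*(u))=\{\sigma^n\circ\Ad(U_\xi)\circ\beta_V\},\qquad
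\Inn(\Q,C^*(u))=\{\Ad(U_\xi V)\}.
\]
Furthermore,
\begin{enumerate}
\item $\mathcal W(\Q,C^*(u))\cong\Pru\rtimes\bZ/2\bZ$;
\item $\mathcal N_{C^*(u)}(\Q)=\{U_\xi V\}$;
\item $[[\Gamma(\bT,\gamma)]]\cong\Pru$.
\end{enumerate}
\end{theo}

The proof in \cite{OY} realizes $(\Q,C^*(u))$ as the Cartan pair of a groupoid
\cite{Deaconu95,EV06,Ren08}. It applies theorems of Komura \cite{Komura25} to
pass from automorphisms to continuous orbit equivalences, and then classifies
these. The corollaries use $K_1(\Q)$ and a result of Matui \cite{Matui12}. We
replace this theory with one observation: an element $x$ of gauge degree $m$
satisfies $\|xu^{2^n}-u^{2^{n+m}}x\|\to0$. To apply it, we adapt to automorphisms
a connectedness argument given for unitary normalizers in
\cite[Proposition 3.1]{ACR20}. The special case of automorphisms that multiply
$u$ by a scalar was settled, by another method, in
\cite[Proposition 3.2]{ACR20}.

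\medskip
\noindent\textbf{Structure of the paper.}
Section \ref{S:pre} fixes notation. Theorems \ref{T:A} and \ref{T:B} are proved in
Section \ref{S:diag}, and Theorem \ref{T:C} in Section \ref{S:Weyl}. These two
sections are independent of each other.

\section{Preliminaries}\label{S:pre}

The material in this section is standard; see \cite{ACR18,ACR21,LL12}.

\begin{defn}
The algebra $\Q$ is the universal $C^*$-algebra on a unitary $u$ and an isometry
$s_2$ subject to
\[
s_2u=u^2s_2,\qquad s_2s_2^*+us_2s_2^*u^*=1.
\]
We put $s_1=us_2$ and $\OO=C^*(s_1,s_2)$. Note that $us_1=s_2u$.
\end{defn}

Since $\Q$ is simple \cite{LL12}, we may identify it with its image in the
\emph{canonical representation} on $\ell^2(\bZ)$, where
\[
ue_k=e_{k+1},\qquad s_1e_k=e_{2k+1},\qquad s_2e_k=e_{2k}.
\]
In particular, $C^*(u)\cong C(\bT)$. We regard bounded sequences as diagonal
operators. The algebra $\D\subseteq\OO$ is generated by the range projections of
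the words in $s_1,s_2$, which are the indicator functions of the residue classes
modulo powers of $2$. So $\D$ is the uniform closure of the sequences whose period
is a power of $2$. It follows that
\begin{equation}\label{E:cont}
\lim_{n\to\infty}a(2^nk)=a(0)\qquad(a\in\D,\ k\in\bZ).
\end{equation}

\begin{theo}[{\cite[Section 3.1]{ACR18}}]\label{T:masa}
One has $\D'\cap\Q=\D$ and $C^*(u)'\cap\Q=C^*(u)$.
\end{theo}

For $B\subseteq\Q$, we write $\Aut(\Q,B)$ for the group of automorphisms mapping
$B$ onto itself, $\Inn(\Q,B)$ for the inner ones among them, and $\Aut_B(\Q)$ for
those fixing $B$ pointwise. A unitary $d\in\OO$ defines an endomorphism of $\OO$
by $\lambda_d(s_i)=ds_i$.

The \emph{gauge automorphisms} $\alpha_t$ ($t\in\bT$) and the \emph{flip-flop}
$\sigma$ are given by
\[
\alpha_t(u)=u,\quad\alpha_t(s_i)=ts_i,\qquad
\sigma(u)=u^*,\quad\sigma(s_1)=s_2,\quad\sigma(s_2)=s_1.
\]
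They commute and preserve $\OO$. Let $\Pru\subseteq\bT$ be the group of roots of
unity of order a power of $2$. For $\xi\in\Pru$, the formula $U_\xi e_k=\xi^ke_k$
defines a unitary in $\D$, and $U_\xi uU_\xi^*=\xi u$.

For $V\in\UU(C^*(u))$, the pair $(u,Vs_2)$ satisfies the defining relations. This
gives an endomorphism $\beta_V$ with $\beta_V(u)=u$ and $\beta_V(s_i)=Vs_i$. Since
$\beta_V\circ\beta_W=\beta_{VW}$, the map $V\mapsto\beta_V$ is an injective
homomorphism into $\Aut(\Q)$. Its range was identified in
\cite[Theorem 6.14]{ACR18}. We include the short Cuntz--Takesaki argument, which
also appears in \cite[Section 3]{OY}.

\begin{lem}\label{L:beta}
If $\rho\in\Aut(\Q)$ fixes $u$, then $V=\rho(s_1)s_1^*+\rho(s_2)s_2^*$ belongs to
$\UU(C^*(u))$ and $\rho=\beta_V$.
\end{lem}

\begin{proof}
By the Cuntz relations, $V$ is unitary and $Vs_i=\rho(s_i)$. Now
\[
uVs_2=\rho(s_1)=Vus_2,\qquad uVs_1=\rho(s_2u)=Vs_2u=Vus_1.
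\]
Hence $uV=Vu$, and Theorem \ref{T:masa} applies.
\end{proof}

\section{A flow of diagonal automorphisms of $\Q$}\label{S:diag}

We look for a diagonal unitary that commutes with $s_2$ and normalizes $\Q$
without belonging to it. It will be an exponential of the real sequence
\[
F(k)=\sum_{n=1}^\infty\sin\frac{\pi k}{2^n}\qquad(k\in\bZ).
\]
The series converges absolutely because $|\sin x|\le|x|$.

\begin{lem}\label{L:F}
The sequence $F$ is odd, $F(1)>0$, and $F(2k)=F(k)$ for all $k$. The sequence
$b(k)=F(k)-F(k-1)$ belongs to $\D$.
\end{lem}

\begin{proof}
Each term is odd in $k$ and positive at $k=1$. Shifting the index gives
$F(2k)=\sin(\pi k)+F(k)=F(k)$. The $n$th term of the series for $b$ has period
$2^{n+1}$ and is bounded by $\pi/2^n$, so that series converges in norm in $\D$.
\end{proof}

For $r\in\bR$, define a unitary on $\ell^2(\bZ)$ by $T_re_k=e^{irF(k)}e_k$, and put
$\theta_r(x)=T_rxT_r^*$ for $x\in\Q$.

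\begin{prop}\label{P:flow}
The map $r\mapsto\theta_r$ is a homomorphism from $\bR$ to $\Aut(\Q,\OO)$, and
every $\theta_r$ fixes $C^*(\D,s_2)$ pointwise. If $rF(1)\notin2\pi\bZ$, then no
inner automorphism of $\Q$ agrees with $\theta_r$ on $\OO$.
\end{prop}

\begin{proof}
The diagonal operator $T_r$ commutes with $\D$, and it commutes with $s_2$
because $F(2k)=F(k)$. Evaluating on basis vectors gives
\[
\theta_r(u)=e^{irb}u,\qquad\text{and so}\qquad\theta_r(s_1)=e^{irb}s_1.
\]
As $e^{irb}\in\D$, both $\Q$ and $\OO$ are mapped into themselves by $\theta_r$
and by its inverse $\theta_{-r}$. This proves the first assertion.

Suppose that $\theta_r=\Ad(w)$ on $\OO$, where $w\in\UU(\Q)$. Then $w$ commutes
with $\D$, so $w\in\D$. It also commutes with $s_2$, so $w(k)=w(2^nk)$ for all $k$
and $n$. By \eqref{E:cont}, $w$ is a scalar. Thus
$e_1=s_1e_0=\theta_r(s_1)e_0=e^{irF(1)}e_1$, and $rF(1)\in2\pi\bZ$.
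\end{proof}

For the next two theorems we fix $r=1/F(1)$. The last assertion of Proposition
\ref{P:flow} then applies to both $\theta_r$ and $\theta_{2r}$.

\begin{theo}\label{T:diag}
Let $d=e^{irb}s_1s_1^*+s_2s_2^*\in\UU(\D)$. Then $\lambda_d\in\Aut(\OO)$, and
\begin{enumerate}
\item $\lambda_d$ is the restriction of $\theta_r\in\Aut(\Q)$;
\item $\lambda_d$ fixes $C^*(\D,s_2)$ pointwise;
\item $\lambda_d$ is outside the group generated by $\Inn(\OO)$, the $\alpha_t$
and $\sigma$.
\end{enumerate}
\end{theo}

\begin{proof}
Since $ds_i=\theta_r(s_i)$ for $i=1,2$, only (iii) needs proof. As $\Inn(\OO)$ is
normal, each element of the group in (iii) has the form
$\Ad(w)\circ\alpha_t\circ\sigma^n$ with $w\in\UU(\OO)$, $t\in\bT$ and
$n\in\{0,1\}$. If this equals $\lambda_d$, then evaluation at $s_2$ gives
\[
s_2w=t\,w\,\sigma^n(s_2).
\]
An eigenvector of $s_2$ lies in the range of every power of $s_2$, so it is a
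multiple of $e_0$ and its eigenvalue is $1$.

If $n=0$, then $s_2we_0=t\,we_0$. Hence $t=1$ and $\lambda_d=\Ad(w)$, contrary to
Proposition \ref{P:flow}.

If $n=1$, then $s_2we_{-1}=t\,ws_1e_{-1}=t\,we_{-1}$, so $we_{-1}$ is a nonzero
multiple of $e_0$. This is impossible: the closed span of $\{e_k:k<0\}$ reduces
$s_1$ and $s_2$, and is therefore invariant under $w$.
\end{proof}

The second theorem comes from the oddness of $F$.

\begin{theo}\label{T:nonab}
The elements $\sigma$ and $\theta_r$ of $\Aut(\Q,\OO)$ have non-commuting classes
in $\Out(\Q)$.
\end{theo}

\begin{proof}
Let $Je_k=e_{-k}$. Then $JuJ=u^*$ and $Js_2J=s_2=us_1u^*$, so $\Ad(J)$ restricts
to $\Ad(u)\circ\sigma$ on $\Q$. Since $F$ is odd, $JT_rJ=T_{-r}$. Therefore
\begin{equation}\label{E:inv}
[\sigma][\theta_r][\sigma]^{-1}=[\theta_{-r}]\quad\text{in }\Out(\Q).
\end{equation}
If the two classes commuted, $\theta_{2r}$ would be inner, contrary to
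Proposition \ref{P:flow}.
\end{proof}

\begin{rmk}\label{R:flow}
The function constructed in \cite[Theorem 5.1]{OY} restricts to $b/2$ on $\bZ$, so
the automorphism found there is $\theta_\pi$. Its functional equation
$b(k)=b(2k)+b(2k-1)$ is obtained from $F(2k)=F(k)$ by taking differences.

In fact, Theorems \ref{T:diag} and \ref{T:nonab} hold for every $r\ne0$, because
the last assertion of Proposition \ref{P:flow} does. To see this, suppose that
$w$ in its proof exists, so that $T_r$ commutes with $s_1$ and $s_2$. Then
$e^{irF(k)}=1$ for all $k\ge0$ by induction, and for all $k$ by oddness. So $b$
takes values in the discrete set $(2\pi/r)\bZ$ and, being in $\D$, has some period
$2^N$. Summing $b$ over one and two periods gives $F(2^{N+1})=2F(2^N)$. This says
$F(1)=2F(1)$, which is false. With \eqref{E:inv}, it follows that the image of
$\Aut(\Q,\OO)$ in $\Out(\Q)$ contains $\bR\rtimes\bZ/2\bZ$.
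\end{rmk}

\section{Automorphisms preserving $C^*(u)$ and the Weyl group}\label{S:Weyl}

In this section we find how an automorphism preserving $C^*(u)$ can act on $u$,
and then read off the groups in Theorem \ref{T:C}.

\subsection{An asymptotic commutation relation}

The relation $s_2u=u^2s_2$ has the following consequences for general elements
of $\Q$.

\begin{lem}\label{L:asym}
Let $x\in\Q$, and let $n\to\infty$.
\begin{enumerate}
\item If $m\in\bZ$ and $\alpha_t(x)=t^mx$ for all $t\in\bT$, then
$\|xu^{2^n}-u^{2^{n+m}}x\|\to0$.
\item $u^{2^n}xu^{2^n}\to0$ in the weak operator topology on $\ell^2(\bZ)$.
\end{enumerate}
\end{lem}

\begin{proof}
Define the degree of a word $y$ in $u,u^*,s_2,s_2^*$ to be the number of letters
$s_2$ minus the number of letters $s_2^*$. If $y$ has degree $j$, then
\[
yu^{2^n}=u^{2^{n+j}}y\quad\text{for all large }n,
\]
because this holds for the four letters and passes to products.

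The contraction $a\mapsto\int_\bT t^{-m}\alpha_t(a)\,dt$ fixes the words of degree
$m$ and annihilates the others. So an element $x$ as in (i) is a norm limit of
linear combinations of words of degree $m$, and (i) follows.

For (ii), it is enough by density to treat a word $y$, say of degree $j$. For
large $n$ we have $u^{2^n}yu^{2^n}=u^{2^n+2^{n+j}}y$, and the powers of the
bilateral shift tend weakly to $0$.
\end{proof}

\subsection{The group $\Aut(\Q,C^*(u))$}

\begin{prop}\label{P:key}
If $\phi\in\Aut(\Q,C^*(u))$, then $\phi(u)=\xi u^{\pm1}$ for some $\xi\in\Pru$.
\end{prop}

\begin{proof}
Write $\phi(u)=h(u)$, where $h$ is a homeomorphism of $\bT$, and let
$\varepsilon=\pm1$ be the winding number of $h$.

\smallskip
\textsf{Step 1:} \emph{$\phi^{-1}(s_2)$ is homogeneous.}
The automorphism $\phi\circ\alpha_t\circ\phi^{-1}$ fixes $u$. By Lemma
\ref{L:beta} it equals $\beta_{V_t}$, where $t\mapsto V_t$ is a norm-continuous
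homomorphism from $\bT$ to $\UU(C^*(u))=C(\bT,\bT)$. For each $z\in\bT$, the
character $t\mapsto V_t(z)$ has the form $t\mapsto t^{m(z)}$. The integer $m(z)$
is locally constant in $z$ by joint continuity, and so it is a constant $m$. Thus
$V_t=t^m1$, which gives $\alpha_t(\phi^{-1}(s_2))=t^m\phi^{-1}(s_2)$.

\smallskip
\textsf{Step 2:} \emph{$h(z)^2/h(z^2)$ is a constant $\xi\in\Pru$.}
Use Lemma \ref{L:asym}(i) with $x=\phi^{-1}(s_2)$, and apply $\phi$. Since
$s_2h(u)=h(u^2)s_2$, we obtain
\[
\bigl\|\bigl(h(u^2)^{2^n}-h(u)^{2^{n+m}}\bigr)s_2\bigr\|\to0.
\]
Every $a\in C^*(u)$ satisfies $a=as_2s_2^*+uas_2s_2^*u^*$, so
$\|a\|\le2\|as_2\|$. Therefore
\[
\sup_{z\in\bT}\bigl|h(z^2)^{2^n}-h(z)^{2^{n+m}}\bigr|\to0.
\]
Uniformly close loops in $\bT$ have the same winding number. Hence
$\varepsilon2^{n+1}=\varepsilon2^{n+m}$ for large $n$, and $m=1$. So the function
$c(z)=h(z)^2/h(z^2)$ satisfies $c(z)^{2^n}\to1$ for every $z$.

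If $|\eta-1|\le1$, then $|\eta^2-1|\ge|\eta-1|$. The null sequence
$|c(z)^{2^n}-1|$ is thus eventually non-decreasing, and so eventually zero. This
shows that the continuous function $c$ takes values in the countable set $\Pru$.
As $\bT$ is connected, $c$ is a constant $\xi$.

\smallskip
\textsf{Step 3:} \emph{$h(z)=\xi z^\varepsilon$.}
Write $h(z)=z^\varepsilon e^{i\psi(z)}$ with $\psi:\bT\to\bR$ continuous. By
Step 2 and connectedness, there is $\kappa\in\bR$ with $e^{i\kappa}=\xi$ and
\[
2\psi(z)=\psi(z^2)+\kappa\qquad(z\in\bT).
\]
Taking the maximum of both sides gives $\max\psi=\kappa$, and taking the minimum
gives $\min\psi=\kappa$. Hence $\psi\equiv\kappa$.
\end{proof}

\begin{theo}\label{T:aut}
The group $\Aut(\Q,C^*(u))$ consists of the automorphisms
$\sigma^n\circ\Ad(U_\xi)\circ\beta_V$ with $n\in\{0,1\}$, $\xi\in\Pru$ and
$V\in\UU(C^*(u))$.
\end{theo}

\begin{proof}
Such a composition sends $u$ to $\xi u^{(-1)^n}$, so it preserves $C^*(u)$.
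Conversely, let $\phi\in\Aut(\Q,C^*(u))$. By Proposition \ref{P:key}, there are
$n$ and $\xi$ such that $(\sigma^n\circ\Ad(U_\xi))^{-1}\circ\phi$ fixes $u$. By
Lemma \ref{L:beta}, this automorphism is some $\beta_V$.
\end{proof}

\subsection{Inner automorphisms and unitary normalizers}

Let $\mathcal N_{C^*(u)}(\Q)$ be the group of unitaries $w\in\Q$ with
$wC^*(u)w^*=C^*(u)$.

\begin{cor}\label{C:norm}
The elements of $\mathcal N_{C^*(u)}(\Q)$ are exactly the products $U_\xi V$ with
$\xi\in\Pru$ and $V\in\UU(C^*(u))$. Hence this group is generated by
$\UU(C^*(u))$ and the $U_\xi$, and $\Inn(\Q,C^*(u))$ consists of the maps
$\Ad(U_\xi V)$.
\end{cor}

\begin{proof}
Each $U_\xi V$ normalizes $C^*(u)$. If $w$ is a unitary normalizer, then
$wuw^*=\xi u^{\pm1}$ with $\xi\in\Pru$, by Proposition \ref{P:key}. The negative
sign would give $u^{2^n}wu^{2^n}=\xi^{2^n}w=w$ for large $n$, contradicting Lemma
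\ref{L:asym}(ii). So $wuw^*=\xi u$. Then $U_\xi^*w$ commutes with $u$, and it
lies in $C^*(u)$ by Theorem \ref{T:masa}.
\end{proof}

\subsection{The Weyl group and the topological full group}

By definition, $\mathcal W(\Q,C^*(u))=\Aut(\Q,C^*(u))/\Aut_{C^*(u)}(\Q)$.

\begin{cor}\label{C:Weyl}
One has $\mathcal W(\Q,C^*(u))\cong\Pru\rtimes\bZ/2\bZ$, where $\bZ/2\bZ$ acts by
inversion. The classes of inner automorphisms form the subgroup $\Pru$.
\end{cor}

\begin{proof}
By Theorem \ref{T:aut}, restriction identifies the Weyl group with the group of
automorphisms $u\mapsto\xi u^{\pm1}$ of $C^*(u)$, where $\xi\in\Pru$. This is the
stated semidirect product. The last claim follows from Corollary \ref{C:norm}.
\end{proof}

The remaining assertion of Theorem \ref{T:C} involves no operator algebras. The
Deaconu--Renault groupoid of $\gamma(z)=z^2$ is the \'etale groupoid
\[
\Gamma(\bT,\gamma)=\bigcup_{p,q\ge0}\Gamma_{p,q},\qquad
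\Gamma_{p,q}=\{(y,p-q,z):y,z\in\bT,\ y^{2^p}=z^{2^q}\},
\]
with product $(x,l,y)(y,m,z)=(x,l+m,z)$; see \cite{Deaconu95}. Each
$\Gamma_{p,q}$ is open and carries the topology inherited from
$\bT\times\bZ\times\bT$. A \emph{full bisection} is an open subset that the first
and last coordinate maps both send homeomorphically onto $\bT$. The full
bisections form the topological full group $[[\Gamma(\bT,\gamma)]]$.

\begin{cor}\label{C:full}
The full bisections are the sets $B_\xi=\{(\xi z,0,z):z\in\bT\}$ with
$\xi\in\Pru$. Thus $[[\Gamma(\bT,\gamma)]]\cong\Pru$, acting faithfully on $\bT$
by rotations.
\end{cor}

\begin{proof}
A full bisection has the form $B=\{(g(z),m,z):z\in\bT\}$, where $g$ is a
homeomorphism and $m$ is constant by connectedness. The open sets
$\Gamma_{q+m,q}$ increase with $q$ and cover the compact set $B$. So there is $q$
with $g(z)^{2^{q+m}}=z^{2^q}$ for all $z$, and winding numbers give $m=0$. Then
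$g(z)/z$ is a $2^q$th root of unity depending continuously on $z$. It is a
constant $\xi$, and $B=B_\xi$.

Conversely, let $\xi^{2^q}=1$. On $\Gamma_{q,q}$ the continuous function $y/z$
takes finitely many values, and $B_\xi$ is one of its level sets. So $B_\xi$ is
open, and it is a full bisection. Finally, $B_\xi B_\eta=B_{\xi\eta}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACR18b}
V.~Aiello, R.~Conti and S.~Rossi,
Diagonal automorphisms of the 2-adic ring $C^*$-algebra,
\emph{Q. J. Math.} 69 (2018), 815--833.

\bibitem{ACR18}
V.~Aiello, R.~Conti and S.~Rossi,
A look at the inner structure of the 2-adic ring $C^*$-algebra and its
automorphism groups,
\emph{Publ. Res. Inst. Math. Sci.} 54 (2018), 45--87.

\bibitem{ACR20}
V.~Aiello, R.~Conti and S.~Rossi,
Normalizers and permutative endomorphisms of the 2-adic ring $C^*$-algebra,
\emph{J. Math. Anal. Appl.} 481 (2020), 123395.

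\bibitem{ACR21}
V.~Aiello, R.~Conti and S.~Rossi,
A hitchhiker's guide to endomorphisms and automorphisms of Cuntz algebras,
\emph{Rend. Mat. Appl. (7)} 42 (2021), 61--162.

\bibitem{Cuntz77}
J.~Cuntz,
Simple $C^*$-algebras generated by isometries,
\emph{Comm. Math. Phys.} 57 (1977), 173--185.

\bibitem{Cun80}
J.~Cuntz,
Automorphisms of certain simple $C^*$-algebras,
in \emph{Quantum fields -- algebras, processes}, Springer, Vienna, 1980, 187--196.

\bibitem{Deaconu95}
V.~Deaconu,
Groupoids associated with endomorphisms,
\emph{Trans. Amer. Math. Soc.} 347 (1995), 1779--1786.

\bibitem{EV06}
R.~Exel and A.~Vershik,
$C^*$-algebras of irreversible dynamical systems,
\emph{Canad. J. Math.} 58 (2006), 39--63.

\bibitem{Komura25}
F.~Komura,
Weyl groups of groupoid $C^*$-algebras,
\emph{J. Funct. Anal.} 289 (2025), 111166.

\bibitem{LL12}
N.~S.~Larsen and X.~Li,
The 2-adic ring $C^*$-algebra of the integers and its representations,
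\emph{J. Funct. Anal.} 262 (2012), 1392--1426.

\bibitem{MT93}
K.~Matsumoto and J.~Tomiyama,
Outer automorphisms on Cuntz algebras,
\emph{Bull. London Math. Soc.} 25 (1993), 64--66.

\bibitem{Matui12}
H.~Matui,
Homology and topological full groups of \'etale groupoids on totally
disconnected spaces,
\emph{Proc. Lond. Math. Soc. (3)} 104 (2012), 27--56.

\bibitem{OY}
D.~Oyetunbi and D.~Yang,
Endomorphisms of the 2-adic ring $C^*$-algebra and its Weyl group,
arXiv:2607.26172 (2026).

\bibitem{Ren08}
J.~Renault,
Cartan subalgebras in $C^*$-algebras,
\emph{Irish Math. Soc. Bull.} 61 (2008), 29--63.

\end{thebibliography}

\end{document}
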